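\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\length}{length}
\newcommand{\CO}{\mathcal O}
\newcommand{\CN}{\mathcal N}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\es}{\mathrm{es}}

\begin{document}

\title[Curves of Low Genus on a General K3 Surface]
{Singularities of Curves of Low Genus on a General K3 Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Statement of Results}

Let $(X,L)$ be a general primitively polarized K3 surface of genus
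$g\ge 3$. This paper determines how singular a curve of small
geometric genus in $|L|$ can be.

Every $C\in|L|$ is integral. If $C$ has geometric genus $h$, its total
$\delta$-invariant is $\delta=g-h$. Let $\tau^{\es}$ be the colength
of its equisingular ideal $I^{\es}$, and call
\[
\ep(C)=\tau^{\es}-\delta
\]
the \emph{excess} of $C$. A node contributes $0$ to the excess. An
ordinary cusp, a tacnode or an ordinary triple point contributes $1$,
and any other singularity at least $2$. The family $\ES(C)\subset|L|$
of curves with the same topological singularities as $C$ has expected
dimension $h-\ep(C)$. We call $C$ \emph{regular} if $I^{\es}$ imposes
independent conditions on $|L|$. In that case $\ES(C)$ is smooth of
the expected dimension at $C$.

\begin{thm}\label{t1}
Let $C\in|L|$ be any curve, and let $h$ be its geometric genus.
\begin{enumerate}
\item If $h\le 5$, then $C$ is regular. In particular $\ep(C)\le h$.
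\item For arbitrary $h$, the curve $C$ is regular if $\ep(C)\le 6$,
and $\dim_C\ES(C)\le h-6$ otherwise.
\item For arbitrary $h$, the curve $C$ is regular if its singularities
are double points $A_{n_1},\dots,A_{n_s}$ and $c$ ordinary triple
points with $\sum(n_i-1)+3c\le 20$.
\end{enumerate}
\end{thm}

There is no restriction on $g$ or on the number of nodes. We can say
more about ramification. Let $V_h\subset|L|$ be the Severi variety of
all curves of geometric genus $h$, and let $M_h$ be the moduli space
of maps $f:\Gamma\to X$ from smooth connected curves of genus $h$ with
$f_*\Gamma\in|L|$.

\begin{thm}\label{t2}
If $h\le 19$, then $M_h$ is smooth of dimension $h$, it is the
normalization of $V_h$, and the ramification divisor of every
$f\in M_h$ has degree at most $h$. For arbitrary $h$, both $M_h$ and
the normalization of $V_h$ are smooth outside a subset of codimension
at least $20$.
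\end{thm}

Nodal curves on a K3 surface are regular by Tannenbaum \cite{Ta}. The
case $h=0$ of Theorem \ref{t1} is X.~Chen's theorem that all rational
curves in $|L|$ are nodal \cite{C1}. For $h>0$, Chen \cite{C2} showed
that the \emph{general} member of each component of $V_h$ is nodal,
after partial results in \cite{D-S} and \cite{KLM}. This leaves open
what happens at the special members. The best regularity criterion
that we know is due to Galati and Knutsen
\cite[Proposition 1.2]{G-K}: a curve with only double points $A_{n_i}$
is regular if $\sum n_i<(g+2)/2$. Keilen \cite{Ke} has criteria for
other singularities. Each node counts against these bounds, and they
do not reach curves with $h\le g/2-1$.

For elliptic curves we obtain a complete list of singularities, the
same one that Diaz and Harris \cite{DH2} found in codimension one for
plane curves. We also obtain two counting formulas. Write $\sigma(k)$
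for the sum of the divisors of $k$ and put
\begin{equation}\label{e:BL}
\sum N_gq^g=\prod_{n\ge1}(1-q^n)^{-24},\qquad
e_g=\sum_{k=1}^g k\sigma(k)N_{g-k}.
\end{equation}
Then $N_g$ is the number of rational curves in $|L|$, and $e_g$ is the
number of elliptic curves in $|L|$ through a general point
\cite{Y-Z,B-L,C1,C2}.

\begin{thm}\label{t3}
A curve of geometric genus one in $|L|$ has at most one singular point
that is not a node, and that point is an ordinary cusp, a tacnode or
an ordinary triple point. Exactly
\[
24e_g-gN_g
\]
of these curves have a cusp. If $p_1,\dots,p_r$ are the geometric
genera of the irreducible components of the Severi curve
$\overline V_1$, then
\begin{equation}\label{e:genus}
\sum_{i=1}^r(p_i-1)=12e_g-\frac{13}{24}\,gN_g .
\end{equation}
Moreover $\sum p_i\sim 12e_g$ as $g\to\infty$.
\end{thm}

All three singularities occur when $g\ge5$ \cite{G-K,Ga}. N.~Chen,
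Greer and Yang \cite{CGY} bounded $\sum p_i$ from below by
$e^{C\sqrt g}$, up to a constant factor, and asked for an explicit
formula \cite[Problem 5.3]{CGY}. Formula \eqref{e:genus} answers this
up to the number $r$, which is the subject of their Problem 5.1 and
which we do not determine. We also do not know whether the numerical
bounds in Theorems \ref{t1} and \ref{t2} can be removed.

The proofs use the specialization of $X$ to an elliptic K3 surface
with a section, on which every member of $|L|$ is the section plus $g$
fibers. It is due to Bryan and Leung \cite{B-L}. Its use for
controlling singularities is due to Chen, as is the choice of a
direction in which the fibers are obstructed to first order
\cite[Proposition 2.1]{C1}. We do not need to analyze the limit curve
along its multiple fibers. An obstruction to regularity is the residue
of a logarithmic $1$-form, and we find the limit of this residue by
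integrating over a general fiber. The limit gives an exact $2$-form on
the elliptic surface, and such a form must have many poles.

The ground field is $\BC$. ``General'' means outside a proper Zariski
closed subset of the moduli space, which is irreducible of dimension
$19$. A nonzero holomorphic $2$-form on a K3 surface is denoted by
$\omega$.

\section{Specialization to an Elliptic K3 Surface}\label{s2}

\begin{defn}
Let $C\subset X$ be an integral curve with normalization $\Gamma$. A
\emph{logarithmic form} along $C$ is a rational $1$-form $\eta$ on
$X$, regular off $C$, which near each smooth point of $C$ can be
written as
\begin{equation}\label{e:log}
\eta=a\,\frac{dz}{z}+\eta',
\end{equation}
where $z$ is a local equation of $C$ and $a$ and $\eta'$ are
holomorphic (see \cite{Sa}). Its \emph{residue} is $a|_C$, regarded as
a rational function on $\Gamma$.
\end{defn}

The residue may have poles over the singular points of $C$, and $\eta$
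need not be closed. All our results come from the following statement.

\begin{thm}\label{t4}
Let $(X,L)$ be general and let $C\in|L|$. If the residue of a
logarithmic form along $C$ is not constant, then it has degree at
least $21$.
\end{thm}

Let $W\subset H^0(\CO_{\BP^1}(8))\times H^0(\CO_{\BP^1}(12))$ be the
open set of pairs $w=(g_2,g_3)$ such that $g_2$, $g_3$ and
$g_2^3-27g_3^2$ have simple zeros. The equation
\[
y^2=4x^3-g_2(b)x-g_3(b)
\]
defines an elliptic K3 surface $\pi:S=S_w\to\BP^1$ with $24$ nodal
fibers, a zero section $\Sigma$, and $\omega=db\wedge dx/y$. Let $F_b$
be the fiber over $b$ and $F$ its class. For $g\ge3$ the class
$\Sigma+gF$ is primitive and ample of genus $g$. Since
$h^0(\Sigma+gF)=g+1=h^0(gF)$, every member of $|\Sigma+gF|$ has the
form
\begin{equation}\label{e:limit}
\Sigma+F_{b_1}+\dots+F_{b_g}.
\end{equation}

\begin{defn}
A rational function $\psi$ on $\BP^1$ is \emph{exact} on $S$ if
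$(\psi\circ\pi)\,\omega=d\xi$ for an algebraic $1$-form $\xi$ that is
regular outside $\Sigma$ and finitely many fibers.
\end{defn}

Let $(X_t,L_t)$ be a deformation of $(S,\Sigma+gF)$ over a disk, with
$2$-forms $\omega_t$ varying holomorphically. The period
\[
P(t)=\int_F\omega_t
\]
is holomorphic and vanishes at $0$. Its derivative at $0$ is the
pairing of the Kodaira--Spencer class with $c_1(F)$. The classes $F$
and $\Sigma+gF$ are linearly independent, so
\begin{equation}\label{e:trans}
P'(0)\ne0
\end{equation}
for a general direction in the polarized deformation space.

\begin{prop}\label{p1}
Assume \eqref{e:trans}. Suppose that for a sequence of nonzero
$t_n\to0$ there are integral curves $C_n\in|L_{t_n}|$ and logarithmic
forms $\eta_n$ along $C_n$ whose residues $\varphi_n$ are nonconstant
of degree at most $d$. Then there is a nonzero exact function on $S$
of degree at most $d$.
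\end{prop}

\begin{proof}
Write $\omega_n=\omega_{t_n}$. By \eqref{e:log}, $d\eta_n$ has at most
a simple pole along $C_n$, and it is nonzero because $\varphi_n$ is
not constant. Hence
\[
d\eta_n=G_n\omega_n,\qquad G_n=s_n'/s_n,
\]
where $s_n,s_n'$ are nonzero sections of $L_{t_n}$ and $s_n$ defines
$C_n$. The spaces $H^0(L_t)$ form a vector bundle over the disk. After
rescaling $s_n$ and $\eta_n$ and passing to a subsequence, we may
assume that $s_n$ and $s'_n$ converge to nonzero sections $s$ and $s'$
on $S$. By \eqref{e:limit},
\[
s'/s=\psi\circ\pi
\]
for a nonzero rational function $\psi$ on $\BP^1$. Let $Z\subset\BP^1$
be a finite set containing $\infty$, the points under the singular
fibers, and the points under the fibers on which $s$ vanishes. Choose
diffeomorphisms $\Psi_t:S\to X_t$ that depend smoothly on $t$, with
$\Psi_0$ the identity, and write $\Psi_n=\Psi_{t_n}$.

We first show that $\psi$ is exact. Let $\gamma$ be a compact
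$2$-cycle in the affine surface
$S^\circ=S\setminus(\Sigma\cup\pi^{-1}Z)$. For large $n$ the cycle
$\Psi_n(\gamma)$ misses $C_n$, so
\[
\int_\gamma(\psi\circ\pi)\,\omega
=\lim_{n\to\infty}\int_{\Psi_n(\gamma)}d\eta_n=0 .
\]
The cohomology of a smooth affine variety is computed by its algebraic
differential forms \cite{Gr}. Thus $\psi$ is exact.

It remains to bound the degree, and we may assume that $\psi$ is not
constant. Let $U\subset\BP^1\setminus Z$ be a finite union of closed
disks. For $b\in U$, the restriction $s|_{F_b}$ has exactly one zero,
and it is simple. The sections $\Psi_n^*s_n$ converge to $s$ in $C^1$.
So for large $n$ and all $b\in U$, the restriction of $\Psi_n^*s_n$ to
$F_b$ has exactly one zero $x_n(b)$. This zero is nondegenerate of
index $+1$ and depends continuously on $b$. With respect to a fixed
metric on $S$ we also have
\[
|G_n\circ\Psi_n|\le
\frac{K}{\operatorname{dist}(\,\cdot\,,x_n(b))}
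\quad\text{on }F_b,
\]
where $K$ is independent of $n$ and $b$. The functions on the right
are uniformly integrable on the real surface $F_b$. Outside any
neighborhood of $\Sigma$, the functions $G_n\circ\Psi_n$ converge
uniformly on $\pi^{-1}U$ to $\psi\circ\pi$. Therefore
\begin{equation}\label{e:L1}
\|G_n\circ\Psi_n-\psi(b)\|_{L^1(F_b)}\longrightarrow0
\quad\text{uniformly for }b\in U.
\end{equation}

The torus $T=\Psi_n(F_b)$ meets $C_n$ only at $y_n(b)=\Psi_n(x_n(b))$.
This is a smooth point of $C_n$, and the intersection is transverse
and positive. Apply Stokes' theorem to $T$ minus a small disk about
$y_n(b)$, and let the disk shrink. By \eqref{e:log} we get
\begin{equation}\label{e:stokes}
\int_TG_n\omega_n=-2\pi i\,\varphi_n(y_n(b)).
\end{equation}
Since $\omega$ restricts to zero on $F_b$, the restriction of
$\Psi_n^*\omega_n$ to $F_b$ is $O(|t_n|)$ pointwise, uniformly in $b$.
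By \eqref{e:L1}, the left side of \eqref{e:stokes} is thus
$\psi(b)P(t_n)+o(|t_n|)$. Now \eqref{e:trans} gives
\begin{equation}\label{e:conv}
-\frac{2\pi i}{P(t_n)}\,\varphi_n(y_n(b))\longrightarrow\psi(b)
\quad\text{uniformly for }b\in U.
\end{equation}

Choose a general $\lambda\in\BC$, and let $U$ consist of small
disjoint disks about the $\deg\psi$ points of $\psi^{-1}(\lambda)$.
The left side of \eqref{e:conv} is continuous in $b$. By invariance of
the winding number, it takes the value $\lambda$ in each of the disks
when $n$ is large. Distinct points $b$ give distinct points $y_n(b)$.
Hence $\varphi_n$ takes one value at least $\deg\psi$ times, and
$\deg\psi\le d$.
\end{proof}

The other half of the argument concerns only the elliptic surface.

\begin{prop}\label{p2}
There is a $w\in W$ such that every nonzero exact function on $S_w$
has degree at least $21$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t4}, assuming Proposition \ref{p2}]
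The triples $(X,C,\eta)$ with $C\in|L|$ integral and $\eta$
logarithmic form an algebraic family of finite type, and the degree of
the residue is a constructible function on it. So the surfaces that
carry a nonconstant residue of degree at most $20$ form a
constructible subset of the moduli space. If the theorem fails, this
subset contains a dense Zariski open set. Take $S$ as in Proposition
\ref{p2}. There is a deformation of $(S,\Sigma+gF)$ over a disk that
satisfies \eqref{e:trans} and lies in this open set for all small
$t\neq0$. Proposition \ref{p1} with $d=20$ contradicts the choice of
$S$.
\end{proof}

Section \ref{s3} collects what we need about curve singularities and
the $j$-function. Proposition \ref{p2} is proved in Section \ref{s4},
Theorems \ref{t1} and \ref{t2} in Section \ref{s5}, and Theorem
\ref{t3} in Section \ref{s6}.

\section{Preliminaries}\label{s3}

\subsection{Equisingular Deformations}

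We use the following standard facts about reduced plane curve
singularities \cite{W,Te,DH1}. See also \cite[Chapter II]{GLS} and
\cite[\S1]{D-S}.
\begin{enumerate}
\item[E1.] The ideal $I^{\es}$ of a germ $\{u=0\}$ contains
$(u,u_x,u_y)$. The equisingular locus in the semiuniversal deformation
is smooth, with tangent space $I^{\es}/(u,u_x,u_y)$. For simple
singularities the two ideals coincide.
\item[E2.] An equisingular family over a smooth base has a
simultaneous normalization, in which each branch has constant
multiplicity. The base of an algebraic family of reduced projective
curves on smooth surfaces has a finite stratification by smooth
locally closed subvarieties over which the family is equisingular.
\item[E3.] The $\delta$-constant locus in the semiuniversal
deformation has codimension $\delta$. A $\delta$-constant family over
a normal base has a simultaneous normalization.
\end{enumerate}

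Let $C\in|L|$ be integral of geometric genus $h$. Let $f:\Gamma\to C$
be its normalization and $R$ the ramification divisor of
$\Gamma\to X$. The form $\omega$ identifies $\CO_C(C)$ with the
dualizing sheaf $\omega_C$, which contains $f_*\omega_\Gamma$ with
colength $\delta$. Put
\[
\CN=I^{\es}\cdot\CO_C(C)\subset\omega_C .
\]
The tangent space of $\ES(C)$ at $C$ is $H^0(\CN)$, and $C$ is regular
if and only if $h^0(\CN)=h-\ep(C)$.

At a singular point $p$ of multiplicity $m$, choose local coordinates
$x,y$ such that $\{x=0\}$ is not tangent to $C$. Then $x$ generates
the pullback to $\Gamma$ of the maximal ideal of $p$. It cuts out a
divisor $E_p$ of degree $m$ supported on $f^{-1}(p)$. Write
$\Omega_p=(f_*\omega_\Gamma)_p$.

\begin{lem}\label{l1}
We have $\CN\subset f_*\omega_\Gamma(-R)$, and
\begin{equation}\label{e:Np}
\CN_p\subset\BC\,dx+\BC\,dy+x\,\Omega_p .
\end{equation}
\end{lem}

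\begin{proof}
By E1, every element of $\CN_p$ is the derivative of an equisingular
one-parameter family of germs in $X$. Here the elements of
$(u,u_x,u_y)$ are accounted for by changes of the equation and of the
coordinates. By E2, the family comes from a deformation of the
parametrization $(x,y)$. Let $(\dot x,\dot y)$ be its derivative. If
$\omega=\rho\,dx\wedge dy$, the corresponding section of $\omega_C$ is
\[
\pm\rho\,(\dot x\,dy-\dot y\,dx),
\]
which vanishes on $R$. The multiplicity of each branch at the moving
singular point is constant. So $(\dot x,\dot y)$ is congruent modulo
$x\CO_\Gamma$ to the velocity of that point, which is the same
constant vector on all branches. Also $\rho\equiv\rho(p)$ modulo
$x\CO_\Gamma$. This gives \eqref{e:Np}.
\end{proof}

Thus $\ep(C)=\sum\ep_p$, where $\ep_p=\length\Omega_p/\CN_p$.

\subsection{Conditions Supported on Small Divisors}

For an effective divisor $D$ on $\Gamma$, put
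\[
\CN_D=\CN+f_*\omega_\Gamma(-D),\qquad
\ell(D)=\length f_*\omega_\Gamma/\CN_D .
\]
We have $\ell(D)\le\ep(C)$, with equality exactly when $\CN_D=\CN$.
The function $\ell$ is additive on divisors that lie over different
points of $C$. By \eqref{e:Np},
\begin{equation}\label{e:first}
\ell(D)\ge\deg D-2\quad\text{for }D\le E_p .
\end{equation}

\begin{lem}\label{l2}
There is an effective divisor $D$ with $\deg D\le20$ and
$\ell(D)\ge\min(\ep(C),6)$.
\end{lem}

\begin{proof}
Fix a singular point $p$ of multiplicity $m$ and an integer $k$ with
$1\le k\le\min(\ep_p,6)$. We first find $D_p$ over $p$ with
$\ell(D_p)\ge k$. If $Q=\Omega_p/\CN_p$, then
$\ell(nE_p)=\length Q/x^nQ$. By Nakayama's lemma this increases
strictly with $n$ until it reaches $\ep_p$. Together with
\eqref{e:first}, this allows the following choices:
\begin{itemize}
\item if $m=2$, take $D_p=kE_p$, of degree $2k$;
\item if $3\le m\le k+2$, take $D_p=(k+3-m)E_p$, of degree $m(k+3-m)$;
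\item if $m>k+2$, take any $D_p\le E_p$ of degree $k+2$.
\end{itemize}
For $k=1,\dots,6$ the degree of $D_p$ is at most
\[
3,\quad 6,\quad 9,\quad 12,\quad 16,\quad 20,
\]
respectively. Now write $\min(\ep(C),6)=\sum k_p$ with
$0\le k_p\le\ep_p$, and add the corresponding divisors. The total
degree is at most $18$ if all $k_p\le4$. Otherwise it is at most
$16+3$ or $20$.
\end{proof}

\begin{lem}\label{l3}
If $p$ has type $A_n$, then $\ep_p=\lfloor n/2\rfloor$, and
$\ell(D_p)=\ep_p$ for a divisor $D_p$ of degree $n-1$ over $p$. If $p$
is an ordinary triple point, then $\ep_p=\ell(E_p)=1$. In all other
cases $\ep_p\ge2$.
\end{lem}

\begin{proof}
For a simple singularity, $\CN_p=\CO_{C,p}\,dx+\CO_{C,p}\,dy$. For
$A_n$ we have $\tau^{\es}=n$ and $\delta=\lceil n/2\rceil$. If $n=2k$,
take $(x,y)=(t^2,t^{2k+1})$; then $\CN_p$ contains $t^{2k-1}\Omega_p$.
If $n=2k-1$, the branches are $y=\pm x^k$, and $\CN_p$ contains
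$x^{k-1}\Omega_p$. This proves the first statement.

An ordinary triple point has $\ep_p=4-3=1$, and $\ell(E_p)\ge1$ by
\eqref{e:first}. A triple point with two tangent lines has type $D_n$
with $n\ge5$, so $\ep_p=n-\lfloor n/2\rfloor-1\ge2$. At a triple point
with the single tangent line $y=0$ we have $dy\in x\Omega_p$, so
$\ep_p\ge2$ by \eqref{e:Np}. If $m\ge4$, then $\ep_p\ge2$ by
\eqref{e:first}.
\end{proof}

\subsection{The $j$-function}

For $w\in W$, let $j=g_2^3/(g_2^3-27g_3^2)$. This is a map
$\BP^1\to\BP^1$ of degree $24$. It has $8$ triple points over $0$ and
$12$ double points over $1$, and it is unramified over $\infty$.

\begin{lem}\label{l4}
For general $w$, the map $j$ has $18$ further critical points. They
are simple, and their critical values are distinct and have linearly
independent differentials as local functions on $W$. There is no field
strictly between $\BC(j)$ and $\BC(b)$.
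\end{lem}

\begin{proof}
By the Riemann--Hurwitz formula, the remaining ramification has degree
$46-16-12=18$. Its image defines a map $W\to\operatorname{Sym}^{18}\BC$.
The branch points determine $j$ up to finitely many choices and the
action of $\mathrm{PGL}_2$, and $j$ determines $(g_2,g_3)$ up to a
one-parameter scaling. So the fibers of this map have dimension at
most $4$. Since $\dim W=22$, the map is dominant. This proves the
assertions about critical points.

Suppose there is an intermediate field. By L\"uroth's theorem
$j=j_2\circ j_1$, where $j_1,j_2$ are rational functions of degree at
least $2$. Over a critical value of $j_2$, the ramification of $j$ has
degree at least $\deg j_1\ge2$. Hence $j_2$ is branched only over $0$
and $1$, and so it is totally ramified over both. Then $\deg j_2$
divides both $3$ and $2$, a contradiction.
\end{proof}

\section{Proof of Proposition \ref{p2}}\label{s4}

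We attach to an exact function a meromorphic $1$-form on $\BP^1$ with
smaller poles. In classical terms this is an Eichler integral. Moving
the critical values of $j$ then produces $18$ more such forms. The
critical points of $j$ play a similar part in Shepherd-Barron's work
on the periods of elliptic surfaces \cite{SB}.

Suppose that every $S_w$ carries a nonzero exact function $\psi$ of
degree at most $20$. The triples $(w,\psi,\xi)$ with
$(\psi\circ\pi)\omega=d\xi$ are parametrized by countably many
algebraic varieties, and one of them must dominate $W$. So we can
choose $\psi_w$ and $\xi_w$ holomorphically for $w$ in a ball
$U\subset W$ on which Lemma \ref{l4} holds.

Let $Z_w\subset\BP^1$ consist of $\infty$, the poles of $\psi_w$, the
poles and critical points of $j$, and the points under the fibers
removed in the definition of $\xi_w$. After replacing $U$ by a smaller
ball, we may assume that $Z=\bigcup Z_w$ is a disjoint union of
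holomorphic sections of $U\times\BP^1\to U$, and that $\psi_w$ has
constant pole order along each of them. Let $\sum_{i=1}^k n_iq_i$ be
the polar divisor of $\psi_w$, with distinct points $q_i$ and
$n_i\geq1$, and put
\[
Q_w=\sum_{i=1}^k(n_i-1)q_i .
\]
Then $\deg Q_w\le19$, and so
\begin{equation}\label{e:18}
h^0(\BP^1,\Omega^1(Q_w))\le18 .
\end{equation}
We will find $19$ independent elements of this space.

\subsection{The Forms $A$ and $A_v$}

Locally on $(U\times\BP^1)\setminus Z$, choose an oriented basis
$\gamma_1,\gamma_2$ of $H_1(F_b\setminus\Sigma,\BZ)=H_1(F_b,\BZ)$.
Put
\[
a_i=\int_{\gamma_i}\xi,\qquad
\kappa_i=\Big(\int_{\gamma_i}\frac{dx}{y}\Big)db,\qquad
\tau=\frac{\kappa_2}{\kappa_1},\qquad
\alpha=a_2-\tau a_1 .
\]
The $1$-form $\kappa_i$ is the integral of $\omega$ along $\gamma_i$.
It is therefore holomorphic and nonzero at every point of $\BP^1$,
including $\infty$, over which the fiber is smooth. Let $d$ denote the
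differential along $\BP^1$. Stokes' theorem gives
\begin{equation}\label{e:ode}
da_i=\psi\,\kappa_i,\qquad\text{and hence}\qquad
d\alpha=-a_1\,d\tau .
\end{equation}

For $v\in T_wU$, let $\partial_v$ denote differentiation along a local
holomorphic lift of $v$ to $U\times\BP^1$. Define
\begin{equation}\label{e:A}
\begin{split}
A&=a_2\kappa_1-a_1\kappa_2=\alpha\,\kappa_1,\\
A_v&=(\partial_va_2)\kappa_1-(\partial_va_1)\kappa_2
=(\partial_v\alpha+a_1\partial_v\tau)\,\kappa_1 .
\end{split}
\end{equation}
Changing the lift by a vector field $\chi$ along $\BP^1$ adds
$\psi\kappa_i(\chi)$ to $\partial_va_i$, and this does not change
$A_v$. Both expressions are also invariant under a change of basis in
$\mathrm{SL}_2(\BZ)$. So $A$ and $A_v$ are single-valued holomorphic
$1$-forms on $\BP^1\setminus Z_w$, and $A_v$ is linear in $v$.
Moreover $A\neq0$: if $\alpha=0$, then \eqref{e:ode} gives $a_1=0$ and
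then $\psi=0$.

\begin{lem}\label{l5}
The forms $A$ and $A_v$ belong to $H^0(\BP^1,\Omega^1(Q_w))$. At a
pole of $A$, the function $\psi$ has a pole of order at least $3$ if
the fiber is smooth, and at least $2$ if the fiber is nodal.
\end{lem}

\begin{proof}
Consider one of the sections in $Z$. Let $n\ge0$ be the pole order of
$\psi$ along it, and put $n'=\max(n-1,0)$.

Suppose the fibers over the section are smooth. Choose a local
coordinate $z$ on $\BP^1$, holomorphic in $w$, that vanishes on the
section, and lift $v$ so that $\partial_vz=0$. The functions $a_i$ are
single-valued near the section. By \eqref{e:ode}, their Laurent series
in $z$ have poles of order at most $n'$ for every $w$. So the same
holds for $\partial_va_i$, and hence for $A$ and $A_v$. If $\alpha$
has a pole, then $a_1=-d\alpha/d\tau$ has a pole of order at least
$2$, and so $n\ge3$.

Suppose the fibers are nodal, and take $\gamma_1$ to be the vanishing
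cycle. Then $q=e^{2\pi i\tau}$ is a local coordinate vanishing on the
section, and $\kappa_1$ extends to a nowhere zero holomorphic form.
The monodromy sends $\gamma_2$ to $\gamma_2+\gamma_1$, so $a_1$ and
$\alpha$ are single-valued. By \eqref{e:ode}, $a_1$ has a pole of
order at most $n'$, and
\[
2\pi i\,q\,\frac{d\alpha}{dq}=-a_1 .
\]
Thus $\alpha$ has a pole of order at most $n'$ for every $w$. Lift $v$
so that $\partial_vq=0$. Then $A_v=(\partial_v\alpha)\kappa_1$
satisfies the same bound. A pole of $A$ requires $n'\ge1$, that is,
$n\ge2$.
\end{proof}

\subsection{Independence}

Near the $i$-th of the $18$ critical points in Lemma \ref{l4}, choose
a local coordinate $z$, holomorphic in $w$, in which
\[
\tau=\tau_i(w)+z^2,\qquad \alpha=\sum_n\alpha_{i,n}(w)z^n .
\]
By Lemma \ref{l4}, the functions $\tau_1,\dots,\tau_{18}$ have
independent differentials on $U$. By Lemma \ref{l5}, the indices $n$
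in the Laurent series are bounded below.

\begin{lem}\label{l6}
For each $i$ and $w$, some $\alpha_{i,n}(w)$ with $n$ odd is nonzero.
\end{lem}

\begin{proof}
Let $\Delta(\tau)$ be the modular discriminant, of weight $12$. Under
a change of basis, $\alpha=A/\kappa_1$ transforms with weight $-1$. So
\[
J=\alpha^{12}\Delta(\tau)
\]
is single-valued, and by Lemma \ref{l5} it is a rational function on
$\BP^1$. Suppose that $\alpha$ is even in $z$. Then $j$ and $J$ are
both even in $z$, so they do not generate $\BC(b)$. By Lemma \ref{l4},
$J\in\BC(j)$. Hence the set of poles of $J$ is a union of fibers of
$j$.

The function $\Delta(\tau)$ is nonzero at the smooth fibers and has a
simple zero at the nodal ones. So $J$ and $A$ have the same set of
poles. This set is not empty, since $A$ is a nonzero $1$-form on
$\BP^1$. It therefore contains a whole fiber of $j$. A fiber over a
finite value has at least $8$ points, and the fiber over $\infty$ has
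$24$. In both cases Lemma \ref{l5} gives $\deg\psi\ge24$, which is a
contradiction.
\end{proof}

For each $i$, let $\nu_i$ be the smallest odd integer such that
$\alpha_{i,\nu_i}$ is not identically zero on $U$. Choose $w$ at which
all the $\alpha_{i,\nu_i}$ are nonzero. Suppose that $A_v=cA$ for some
$v\in T_wU$ and $c\in\BC$. Near the $i$-th critical point, lift $v$ so
that $\partial_vz=0$. By \eqref{e:ode} and \eqref{e:A}, the equation
$A_v=cA$ becomes
\[
\partial_v\alpha-\frac{\partial_v\tau_i}{2z}\,
\frac{\partial\alpha}{\partial z}=c\,\alpha .
\]
Compare the coefficients of $z^{\nu_i-2}$. Since $\alpha_{i,\nu_i-2}$
vanishes identically on $U$, we get
\[
\frac{\nu_i}{2}\,\alpha_{i,\nu_i}(w)\,\partial_v\tau_i=0 .
\]
So $\partial_v\tau_i=0$ for $i=1,\dots,18$. It follows that the linear
map
\[
T_wU\longrightarrow H^0(\BP^1,\Omega^1(Q_w))/\BC A,\qquad
v\longmapsto A_v,
\]
has rank at least $18$. As $A\ne0$, this contradicts \eqref{e:18}.
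Proposition \ref{p2} is proved, and with it Theorem \ref{t4}. \qed

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s5}

\subsection{Obstructions as Residues}

We keep the notation of Section \ref{s3}. As in \cite{D-S} and
\cite{G-K}, we use duality to read $H^1(\CN)$ as a space of rational
functions on $C$.

\begin{prop}\label{p3}
Let $(X,L)$ be general and let $C\in|L|$. For every effective divisor
$D$ on $\Gamma$ of degree at most $20$,
\[
h^0(\CN_D)=h-\ell(D).
\]
\end{prop}

\begin{proof}
Let $\Phi=\Hom(\CN,\omega_C)$. This is the space of rational functions
$\varphi$ on $\Gamma$ with $\varphi\CN\subset\omega_C$, and it
contains the constants. We claim that every element of $\Phi$ is a
constant plus the residue of a logarithmic form.

Let $\CN'$ be the image of the natural map $T_X\to\CO_C(C)$ and let
$\Theta$ be its kernel. By E1 we have $\CN'\subset\CN$. We first show
that the induced map
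\begin{equation}\label{e:obs}
H^1(T_X)\longrightarrow H^1(\CN)
\end{equation}
has rank at most $1$. Stratify the universal linear system over an
\'etale chart of the moduli stack as in E2. By generic smoothness,
each stratum is smooth over the chart at all its points over a general
$(X,L)$. Hence each $v$ in the hyperplane
$c_1(L)^\perp\subset H^1(T_X)$ lifts to a first order deformation of
$(X,C)$ tangent to the stratum of $C$. Trivialize the deformation of
$X$ on an open cover, so that $v$ is given by a cocycle $v_{ij}$. The
deformation of $C$ is then given by local sections $n_i$ of
$\CO_C(C)$ such that $n_i-n_j$ is the image of $v_{ij}$. By E1, the
$n_i$ are sections of $\CN$. So \eqref{e:obs} vanishes on
$c_1(L)^\perp$.

For a coherent sheaf $\mathcal G$ on $C$ we have
$\Ext^1_X(\mathcal G,\CO_X)=\Hom(\mathcal G,\CO_C(C))$. Applying
$\Hom(-,\CO_X)$ to $0\to\Theta\to T_X\to\CN'\to0$, we therefore get an
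exact sequence
\begin{equation}\label{e:res}
\Hom(\Theta,\CO_X)\longrightarrow\Hom(\CN',\omega_C)
\xrightarrow{\ \beta\ }H^1(\Omega^1_X).
\end{equation}
At a smooth point of $C=\{z=0\}$, with coordinates $z,z'$, the sheaf
$\Theta$ is generated by $z\,\partial/\partial z$ and
$\partial/\partial z'$. So the elements of $\Hom(\Theta,\CO_X)$ are
logarithmic forms, and the first map in \eqref{e:res} is the residue
up to sign.

By Serre duality on $X$, the restriction of $\beta$ to
$\Phi\subset\Hom(\CN',\omega_C)$ is the transpose of \eqref{e:obs}. So
it has rank at most $1$. We have $\beta(1)\ne0$, since a logarithmic
form with residue $1$ would violate the residue theorem on a general
very ample curve in $X$. Thus each $\varphi\in\Phi$ satisfies
$\beta(\varphi-c)=0$ for some constant $c$. The claim follows from
\eqref{e:res}.

By Theorem \ref{t4}, every nonconstant element of $\Phi$ has degree at
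least $21$. Duality for the finite map $f$ gives
$\Hom(f_*\omega_\Gamma(-D),\omega_C)=H^0(\CO_\Gamma(D))$. Therefore
\[
H^1(\CN_D)^\vee=\Hom(\CN_D,\omega_C)
=\Phi\cap H^0(\CO_\Gamma(D))=\BC .
\]
Since $\chi(\CN_D)=h-1-\ell(D)$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Take $D$ as in Lemma \ref{l2}. Proposition \ref{p3} gives
\begin{equation}\label{e:bound}
0\le h^0(\CN)\le h^0(\CN_D)=h-\ell(D)\le h-\min(\ep(C),6).
\end{equation}
If $\ep(C)\le6$, then $\ell(D)=\ep(C)$ and $\CN_D=\CN$, so $C$ is
regular. If $\ep(C)>6$, then $\dim_C\ES(C)\le h^0(\CN)\le h-6$. This
proves (2). If $h\le5$, then \eqref{e:bound} forces $\ep(C)\le h$, and
(1) follows from (2). In the situation of (3), Lemma \ref{l3} provides
a divisor $D$ of degree $\sum(n_i-1)+3c\le20$ with $\CN_D=\CN$, and
Proposition \ref{p3} applies again. \qed

\subsection{Proof of Theorem \ref{t2}}

Since the members of $|L|$ are integral, the points of $M_h$
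correspond bijectively to those of $V_h$. By E3, every component of
$V_h$ has dimension at least $h$, and the normalization map
$\widetilde V_h\to V_h$ factors through a finite surjective morphism
$\widetilde V_h\to M_h$. So $M_h$ has dimension at least $h$
everywhere. This morphism is generically one-to-one on each component,
so it is an isomorphism over the smooth locus of $M_h$.

Let $f\in M_h$ have image $C$. The tangent space of $M_h$ at $f$ is
$H^0(N_f)$, where $N_f=f^*T_X/T_\Gamma$. The torsion of $N_f$ has
length $\deg R$, and the quotient by the torsion is
$\omega_\Gamma(-R)$. Hence
\begin{equation}\label{e:tangent}
h^0(N_f)=\deg R+h^0(\omega_\Gamma(-R)).
\end{equation}
For $0\le D\le R$, Lemma \ref{l1} shows that
$\CN_D=f_*\omega_\Gamma(-D)$. So Proposition \ref{p3} gives
\begin{equation}\label{e:indep}
h^0(\omega_\Gamma(-D))=h-\deg D
\quad\text{if } 0\le D\le R\text{ and }\deg D\le20 .
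\end{equation}

If $\deg R\le20$, take $D=R$. We get $\deg R\le h$ and $h^0(N_f)=h$,
so $M_h$ is smooth of dimension $h$ at $f$. If $\deg R>20$, take $D$
of degree $20$. We get $0\le h^0(\CN)\le h-20$. This is impossible for
$h\le19$. For larger $h$, the curves with $\deg R>20$ form finitely
many equisingular families, each of dimension at most $h-20$. \qed

\section{Proof of Theorem \ref{t3}}\label{s6}

By Theorem \ref{t1}, a rational curve in $|L|$ has excess $0$, and an
elliptic curve has excess at most $1$. Lemma \ref{l3} now gives the
list of singularities. All these curves are regular and have simple
singularities. So at each of them, the map from $|L|$ to the product
of the semiuniversal deformation spaces of the singular points is a
submersion. At a rational curve or a non-nodal elliptic curve the
product has dimension $g$, and the map is a local isomorphism. In
particular, the number $\kappa$ of cuspidal elliptic curves is finite.

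Let $B$ be the normalization of $\overline V_1$, which we do not
assume to be connected. Let $p:Y\to B$ be the normalization of the
family of curves over $B$, and let $\mu:Y\to X$ be the natural map.
Its degree is $e_g$. By Theorem \ref{t2}, the part of $B$ over $V_1$
is $M_1$, and $p$ is smooth there.

Near a rational curve, $\overline V_1$ is the union of the $g$
coordinate axes of $\BC^g$. Along each axis, with coordinate $u$, one
node is smoothed as $xy=u$ and the others persist. Thus $Y$ is a
smooth surface, and $p$ is a genus one fibration whose singular fibers
are $gN_g$ irreducible curves with one node. Consequently
\begin{equation}\label{e:hodge}
\omega_{Y/B}=p^*\Lambda,\qquad \deg\Lambda=gN_g/12,
\end{equation}
for a line bundle $\Lambda$ on $B$.

We compute $\kappa$ in two ways, from the sections
\[
\mu^*\omega\in H^0(K_Y)=H^0(B,K_B\otimes\Lambda),\qquad
\theta\in H^0(Y,\mu^*T_X\otimes p^*\Lambda).
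\]
Here $\theta$ is the derivative of $\mu$ along the fibers, that is,
the map $\mu^*\Omega^1_X\to\omega_{Y/B}$. A relation of this kind
between the cusps and $c_2(X)$ was used by Lin \cite{Li}. There are
three kinds of fibers.

Over an immersion $f\in M_1$, the section $\theta$ has no zero. The
tangent space of $B$ is $H^0(N_f)=H^0(\omega_\Gamma)$, and its
generator vanishes nowhere on $\Gamma$. So $\mu$ is \'etale along the
fiber, and $\mu^*\omega$ does not vanish.

Over a rational curve, $\theta$ can vanish only at the node of the
fiber. There $x,y$ are coordinates on $Y$, and $\mu$ is a local
isomorphism, so $\mu^*\omega$ does not vanish. In terms of the
generator $dx/x=-dy/y$ of $\omega_{Y/B}$ we have $\theta=(x,-y)$. This
is a simple zero.

Over a cuspidal curve, $\theta$ can vanish only at the cusp. Near it,
the linear system is $y^2=x^3+ax+b$, in coordinates $x,y$ on $X$ that
depend holomorphically on the point of $|L|$. The curve $B$ is
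parametrized by $(a,b)=(-3u^2,2u^3)$, with the other $g-2$ coordinates
on $|L|$ equal to zero. So there are coordinates $t,u$ on $Y$ and
fixed coordinates on $X$ in which
\[
\mu(t,u)=(t^2-2u,\ t^3-3ut)+O(u^2).
\]
Then $\theta=(2t,\,3t^2-3u)+O(u^2)$ has a simple zero. The Jacobian of
$\mu$ along $t=0$ is $-6u+O(u^2)$, so $\mu^*\omega$ has a simple zero
as a section of $K_B\otimes\Lambda$.

Counting zeros, and using $c_1(X)=0$, $c_2(X)=24$ and
$(p^*\Lambda)^2=0$, we find
\[
\kappa=\deg K_B+\frac{gN_g}{12},\qquad
\kappa+gN_g=c_2(\mu^*T_X\otimes p^*\Lambda)=24e_g .
\]
Since $\deg K_B=\sum(2p_i-2)$, these give the number of cusps and
formula \eqref{e:genus}.

Finally, every component of $\overline V_1$ contains a point
corresponding to a rational curve \cite[Theorem 1.1]{C2}. So
$r\le gN_g$. By the classical asymptotic formula
$N_g\sim2^{-1/2}g^{-27/4}e^{4\pi\sqrt g}$, the ratios $N_{g-k}/N_g$
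with $k\le\sqrt g$ are bounded below by a positive constant. By
\eqref{e:BL}, $e_g$ is then at least a positive constant times
$g^{3/2}N_g$. Hence $gN_g=o(e_g)$, and \eqref{e:genus} gives
$\sum p_i\sim12e_g$. \qed

\begin{rem}
The first values are as follows.
\[
\begin{array}{c|r|r|r|r}
g&N_g&e_g&\kappa&1+\sum(p_i-1)\\ \hline
3&3200&480&1920&561\\
4&25650&5460&28440&9946\\
5&176256&49440&305280&115921
\end{array}
\]
For $g=3$ we recover the classical number $1920$ of plane sections of
a general quartic surface with a node and a cusp. Setting $g=2$ in the
formulas gives $72$ and $10$, which are the number of flexes and the
genus of a general plane sextic.
\end{rem}

\end{document}
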